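# Asymptotic equivalence for non-Gaussian locally stationary time series

Claude

*Autonomous unpublished manuscript*

A locally stationary linear process is observed whose two-sided transfer function and non-Gaussian innovation density are both unknown. We prove that this experiment is asymptotically equivalent, in Le Cam's sense, to observing an i.i.d. sample of innovations together with the logarithm of the transfer function in Gaussian white noise on the time–frequency plane. The amplitude is seen with precision $n(J+1)$ and the phase with precision $n(J-1)$, where $J$ is the standardized Fisher information of the innovations. The equivalence is global and constructive. It holds for mixed Hölder smoothness $s>1/2$ and fails for $s\le 1/2$. The main tool is a total variation inequality for a flow that moves information from the data into auxiliary Gaussian variables. As an application, asymptotically minimax procedures for the transfer function are shown to exist, for any bounded loss, without knowledge of the innovation density.

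## 1. Introduction

Much of the theory of locally stationary processes (Dahlhaus (1997)) rests on statistics that are quadratic in the data. Dahlhaus and Polonik (2006, 2009) organized these statistics into the empirical spectral process, and Phandoidaen and Richter (2022) developed empirical process theory for nonlinear models. Likelihood theory for non-Gaussian linear processes mainly concerns finitely many coefficients. See Kreiss (1987) on adaptive estimation, Breidt et al. (1991) and Gassiat (1993) on non-causal autoregressions, and Hirukawa and Taniguchi (2006) on local asymptotic normality under local stationarity. Lii and Rosenblatt (1982) showed that non-Gaussian data also reveal the phase of the transfer function.

The purpose of the empirical spectral process is to make inference for such series as tractable as it is for independent data. Dahlhaus and Polonik (2009, Example 3.2) ask in particular whether optimal nonparametric rates survive without Gaussianity. We address the question behind this one and identify the statistical experiment itself. The series turns out to be equivalent to an i.i.d. sample from the innovation density together with three Gaussian white noise observations, one each for the volatility, the amplitude and the phase. This reduces all decision problems with bounded loss to problems with conditionally independent observations.

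The closest earlier results concern Gaussian processes. Golubev, Nussbaum and Zhou (2010) treated the stationary case by a non-constructive argument. Butucea, Meister and Rohde (2024) treated the locally stationary case. Their Gaussianization theorem needs an approximating space whose dimension $K_n$ satisfies $K_n^{10}\log n=o(n)$, and hence very smooth spectra. For non-Gaussian noise of known density, equivalence theorems exist for regression (Grama and Nussbaum (2002)) and first-order nonparametric autoregression (Grama and Neumann (2006)). We know of no earlier equivalence theorem that covers non-causal linear processes, or in which the innovation density of a time series is part of the parameter. In this setting there is no quadratic sufficient statistic, and diagonalizing the covariance does not produce independence.

Section 2 contains the equivalence theorem and the exchange inequality on which it is based. Section 3 gives some consequences, and Section 4 proves a general adaptation theorem. The results of Section 2 are proved in Section 5, with one auxiliary result left to the Appendix.

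## 2. The white noise approximation

### 2.1. Locally stationary linear processes

For $0<s\le1$ and $K>0$, let $\Theta$ be the set of functions $\theta:[0,1]\times\mathbf R\to\mathbf C$ that are $2\pi$-periodic in $\lambda$ and satisfy $\theta(u,-\lambda)=\overline{\theta(u,\lambda)}$, $|\theta|\le K$ and

$$|\theta(u,\lambda)-\theta(u',\lambda')|\le K(|u-u'|^s+|\lambda-\lambda'|^s),\tag{1}$$

$$|\theta(u,\lambda)-\theta(u',\lambda)-\theta(u,\lambda')+\theta(u',\lambda')|\le K|u-u'|^s|\lambda-\lambda'|^s,\tag{2}$$

$$\int_0^1\int_{-\pi}^{\pi}\theta(u,\lambda)\,d\lambda\,du=0.\tag{3}$$

Any function $h$ with this symmetry has real coefficients $h_{[k]}$ in the expansion $h(u,\lambda)=\sum_k h_{[k]}(u)e^{-\mathrm i\lambda k}$. The transfer function is $A=e^\theta$, and we put $a(u,k)=A_{[k]}(u)$.

**Assumption 2.1.** *The observations are $X_{t,n}=\sum_{k\in\mathbf Z}a_{t,n}(k)\varepsilon_{t-k}$, $t=1,\dots,n$, where the real coefficients $a_{t,n}(k)$ are given functions of $\theta\in\Theta$ with*

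$$\sup_{\theta\in\Theta}\sum_{t=1}^n\sum_k|a_{t,n}(k)-a(t/n,k)|^2\to0.\tag{4}$$

For a density $p$, write $\psi_p=-p'/p$ and, with $\varepsilon\sim p$,

$$v_p=\mathbf E\varepsilon^2,\qquad J(p)=v_p\,\mathbf E\psi_p(\varepsilon)^2,\qquad J_0(p)=\mathbf E(\varepsilon\psi_p(\varepsilon)-1)^2 .$$

**Assumption 2.2.** *The $\varepsilon_t$ are i.i.d. with density $p\in\mathcal P_0$. For given positive constants $K_0,K_1,\dots$, the class $\mathcal P_0$ consists of all smooth positive densities with mean zero such that $J(p)\ge1+1/K_0$ and*

$$\sup_x|\psi_p^{(k)}(x)|\le K_k\quad(k\ge1),\qquad \psi_p(x)\operatorname{sign}(x)\ge 1/K_0\quad(|x|\ge K_0).\tag{5}$$

**Remark 2.3.** (i) Every continuous transfer function without zeros takes the form $e^\theta$, with (3), after the innovations are shifted in time and multiplied by a constant. Neither causality nor minimum phase is assumed. The time-varying spectral density is $f=v_p\,e^{2\operatorname{Re}\theta}/(2\pi)$.

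(ii) Condition (2) is void for stationary processes. For a function of ordinary Hölder smoothness $\beta\in(1,2]$ in $(u,\lambda)$, its left side is bounded by multiples of both $|u-u'||\lambda-\lambda'|^{\beta-1}$ and $|u-u'|^{\beta-1}|\lambda-\lambda'|$. Hence (2) holds with $s=\beta/2$. The slack in (4) is meant for time-varying difference equations; see Dahlhaus and Polonik (2009), Remark 2.2.

(iii) For suitable constants, $\mathcal P_0$ contains the logistic density, and the density of any bounded, centered, non-degenerate variable plus an independent centered normal one. One always has $J\ge1$, with equality only for normal densities. These are excluded, since the phase is then not identifiable. Unlike Dahlhaus and Polonik (2009), we need a smooth innovation density and do not allow jumps in time.

### 2.2. Asymptotic equivalence

Let $\varphi_0=1$ and $\varphi_m(u)=\sqrt2\cos(\pi mu)$. We use three types of basis functions $e_i$, each with an information number $I_i(p)$:

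$$\begin{array}{lll}
e_i=\varphi_m(u), & m\ge1,\ k=0, & I_i(p)=J_0(p),\\
e_i=\sqrt2\,\varphi_m(u)\cos k\lambda, & m\ge0,\ k\ge1, & I_i(p)=J(p)+1,\\
e_i=-\mathrm i\sqrt2\,\varphi_m(u)\sin k\lambda, & m\ge0,\ k\ge1, & I_i(p)=J(p)-1.
\end{array}\tag{6}$$

Together with the constant $1$, they form an orthonormal basis, for the measure $du\,d\lambda/(2\pi)$, of the real Hilbert space of functions with the above symmetry. The coordinates of $h$ are denoted by $h_i$, and $h_\Lambda=\sum_{i\in\Lambda}h_ie_i$.

Let $\mathcal P\subseteq\mathcal P_0$, and let $\mathcal E_n$ be the experiment of observing $X=(X_{1,n},\dots,X_{n,n})$ with parameter $(\theta,p)\in\Theta\times\mathcal P$. Let $\hat p=\hat p(\varepsilon_1,\dots,\varepsilon_n)$ be any estimator with values in $\mathcal P_0$ such that

$$\sup_{p\in\mathcal P}\mathbf E\{|J(\hat p)-J(p)|+|J_0(\hat p)-J_0(p)|\}\le K'n^{-1/4}.\tag{7}$$

Such estimators exist even for $\mathcal P=\mathcal P_0$ (Lemma 5.5). In the experiment $\mathcal G_n$, one observes the i.i.d. sample $\varepsilon_1,\dots,\varepsilon_n$ and

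$$Z_i=\theta_i+\{nI_i(\hat p)\}^{-1/2}\xi_i\qquad\text{for all }i,\tag{8}$$

where the $\xi_i$ are i.i.d. standard normal and independent of the sample.

The Le Cam distance $\Delta$ between two experiments is the infimum of all $\epsilon$ such that each can be transformed into the other by a parameter-free Markov kernel, with total variation error at most $\epsilon$ for every parameter value.

**Theorem 2.4 (Asymptotic equivalence).** *Suppose that Assumptions 2.1 and 2.2 hold.*

(i) *If $s>1/2$, then $\Delta(\mathcal E_n,\mathcal G_n)\to0$. The convergence is uniform over all $\mathcal P$ and $\hat p$ that satisfy (7) with the same $K'$.*

(ii) *If $s\le1/2$ and $a_{t,n}(k)=a(t/n,k)$, then $\liminf_n\Delta(\mathcal E_n,\mathcal G_n)>0$, even if $p$ is known.*

**Remark 2.5.** (i) Write $\hat J=J(\hat p)$ and $\hat J_0=J_0(\hat p)$. Up to ancillary noise, (8) is the observation, for $u\in[0,1]$ and $\lambda\in[0,\pi]$, of

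$$\begin{aligned}
dY_0&=\theta_{[0]}(u)\,du+(n\hat J_0)^{-1/2}\,dW_0,\\
dY_1&=\{\operatorname{Re}\theta(u,\lambda)-\theta_{[0]}(u)\}\,du\,d\lambda+\sqrt{\pi}\,\{n(\hat J+1)\}^{-1/2}\,dW_1,\\
dY_2&=\operatorname{Im}\theta(u,\lambda)\,du\,d\lambda+\sqrt{\pi}\,\{n(\hat J-1)\}^{-1/2}\,dW_2.
\end{aligned}\tag{9}$$

Here $W_0$ is a Brownian motion and $W_1,W_2$ are Brownian sheets, all independent.

(ii) If $p$ is known up to scale, then $J$ and $J_0$ are known. One may take $\hat p$ constant, and $\mathcal G_n$ is the product of an i.i.d. experiment and a Gaussian shift. In general $\hat p$ cannot be replaced by $p$, because white noise reveals its own level exactly. A conditionally Gaussian limit of this kind occurs in Carter (2007) for regression with unknown variance.

(iii) All kernels in the proof are explicit. We make no claim about their computational cost, and we do not obtain a rate for $\Delta$.

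### 2.3. An exchange inequality

Let $s>1/2$. Fix $r\in(1/2,s)$ and $\sigma\in((2r+1)/4,\,r)$, so that $1/2<\sigma<1$. Put

$$\|h\|_\sigma^2=\sum_i\{(1+m)(1+k)\}^{2\sigma}h_i^2,$$

where the constant is included if $h$ has a constant term. Let $\operatorname{lev}(0)=0$, and $\operatorname{lev}(m)=j$ for $2^{j-1}\le m<2^j$. The *level* of $e_i$ is $\operatorname{lev}(m)+\operatorname{lev}(k)$. At most $(j+1)2^{j+1}$ basis functions have level $j$. Let $j^*$ be the largest integer with $2^{j^*}\le n^{1/(2\sigma)}$, and let $n$ be so large that $2^{j^*}\le n/2$.

Put $u_t=(t-1/2)/n$. Let $h^*$ be the part of $h$ of level at most $j^*$, including the constant term. Define $L(h)$ as the $n\times n$ matrix with entry $h^*_{[k]}(u_t)$ in position $(t,\,t-k \bmod n)$, for $|k|<n/2$, and zeros elsewhere. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. By the discrete orthogonality of the cosines, the matrices $L(e_i)$ of level at most $j^*$ are mutually orthogonal, with

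$$\|L(e_i)\|_2^2=n,\qquad\|L(e_i)\|\le2,\qquad\operatorname{tr}L(e_i)=0 .$$

Let $Q_{g,p}$ be the law of $e^{L(g)}\varepsilon$, where $\varepsilon=(\varepsilon_1,\dots,\varepsilon_n)^\top$. It will describe a prewhitened series in which the part $g$ of $\theta$ remains. For $p,q\in\mathcal P_0$ and $\chi=\psi_q-\psi_p$, put

$$\delta(p,q)=|J(p)-J(q)|+|J_0(p)-J_0(q)|+\Big(\int(1+x^2)(\chi^2+\chi'^2)\,p\,dx\Big)^{1/2}.\tag{10}$$

Scalar functions act on vectors coordinatewise.

**Theorem 2.6 (Exchange inequality).** *Let $p,q\in\mathcal P_0$, let $\Lambda$ be a set of indices of level at most $j^*$, and put $F_i=L(e_i)/\sqrt{nI_i(q)}$. The differential equation*

$$\dot y_i=S_i(x):=\psi_q(x)^\top F_ix\quad(i\in\Lambda),\qquad \dot x=-\sum_{i\in\Lambda}y_iF_ix\tag{11}$$

*defines a flow of bijections $\Phi_\tau$ of $\mathbf R^\Lambda\times\mathbf R^n$. Let $g=\sum_ig_ie_i$ satisfy $\|L(g)\|,\|L(g_\Lambda)\|\le\omega\le1$, and put $\mu_i=\sqrt{nI_i(q)}\,g_i$ for $i\in\Lambda$. For $0\le\tau\le\pi/2$, the total variation distance between the image of $N(0,\mathrm{Id})\otimes Q_{g,p}$ under $\Phi_\tau$ and*

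$$N(\mu\sin\tau,\mathrm{Id})\otimes Q_{g-(1-\cos\tau)g_\Lambda,\;p}$$

*is at most*

$$C\tau\big\{(|\Lambda|^{1/2}+n^{1/2}\omega)(\omega+\delta(p,q))+\|g\|_\sigma\big\},\tag{12}$$

*where $C$ depends only on $\sigma$ and $\mathcal P_0$.*

**Remark 2.7.** (i) For linear $\psi_q$, the $S_i$ would be weighted sums of lagged products, like the values of the empirical spectral process. In (11) one factor of each product is replaced by its score.

(ii) For $g=0$ and $q=p$, the flow preserves the product measure exactly, as the dynamics of Hamiltonian Monte Carlo do (Duane et al. (1987)). For $g\neq0$ it rotates the signal. At $\tau=\pi/2$, the coordinates in $\Lambda$ have left the series and have become the mean of the Gaussian vector.

(iii) The factor $\tau$ in (12) makes a global result possible. A poor pilot estimate permits a small rotation, which yields a better pilot independent of the remaining series, which in turn permits a larger rotation. The higher levels are then treated one at a time, from coarse to fine, an order also used by Brown et al. (2004).

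## 3. Applications

Throughout this section $s>1/2$. Equivalence is inherited by subsets of the parameter space, and it matches the risk functions of the two experiments up to $o(1)$ for uniformly bounded losses.

**Example 3.1 (Optimal rates without Gaussianity).** Let $\theta$ range over a ball of Hölder smoothness $\beta\in(1,2]$ in $(u,\lambda)$, subject to the symmetry and (3). In (9), the minimax rate in probability for the $L^2$-distance is the classical $n^{-\beta/(2\beta+2)}$, and $v_p$ can be estimated from the sample at rate $n^{-1/2}$. Hence $n^{-\beta/(2\beta+2)}$ is the optimal rate in the time series model with unknown $p$, both for $\log f$ and for the phase. This settles the attainability of the rate in our model. It does not show that the particular quasi-likelihood estimators of Dahlhaus and Polonik (2009) attain it.

**Example 3.2 (Efficiency of the empirical spectral process).** To first order, a Whittle estimate of a volatility or amplitude coordinate $\theta_i$ has the error of the empirical spectral measure at $\phi=e_i/(4\pi f)$. Where Theorem 2.5 of Dahlhaus and Polonik (2009) applies, the asymptotic variances are $(2+\kappa_4)/4$ and $1/2$ respectively, with $\kappa_4$ the standardized fourth cumulant. The corresponding values in (8) are $1/J_0$ and $1/(J+1)$. Thus, for the shape of the spectrum, Whittle estimation uses the fraction $2/(J+1)$ of the information. The centering and the limit law of the empirical spectral process do not involve the phase at all.

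**Example 3.3 (Minimum phase).** Suppose it is known that $\theta_{[k]}=0$ for $k<0$. The amplitude and phase coordinates with the same $(m,k)$ then coincide, and their observations pool to precision $n(J+1)+n(J-1)=2nJ$. The minimum phase assumption is therefore worth a factor $2J/(J+1)$ in sample size for the spectral shape, and nothing for the volatility.

## 4. Adaptation to the innovation density

Kreiss (1987) and Gassiat (1993) studied efficient estimation of finitely many coefficients with unknown $p$. Gassiat found that in the non-causal case adaptation depends on how the scale is normalized, which is the role of (3) here. Theorem 2.4 gives adaptation for arbitrary problems about $\theta$.

Consider any sequence of decision problems with parameter sets $\Theta_n\subseteq\Theta$, Polish decision spaces and losses with values in $[0,1]$ that do not depend on $p$. Let $\mathcal R_n(p)$ be the minimax risk in the Gaussian shift $Z_i=\theta_i+\{nI_i(p)\}^{-1/2}\xi_i$.

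**Theorem 4.1.** *Suppose that Assumptions 2.1 and 2.2 hold with $s>1/2$. Then, uniformly in $p\in\mathcal P_0$:*

(i) *the minimax risk in the time series model with known $p$ is $\mathcal R_n(p)+o(1)$;*

(ii) *there is a randomized procedure, not depending on $p$, whose maximal risk over $\Theta_n$ is $\mathcal R_n(p)+o(1)$.*

**Proof.** Apply Theorem 2.4 with $\mathcal P=\{p\}$ and $\hat p=p$. The sample is then ancillary, which gives (i). Applying it also with the constant estimator $\hat p=q$ shows that $\mathcal R_n(q)-\mathcal R_n(p)\to0$ uniformly over $\delta(p,q)\le n^{-1/4}$.

For (ii), take $\mathcal P=\mathcal P_0$ and the finitely valued estimator $\hat p$ of Lemma 5.5(iii), with $g=0$ and $\omega=n^{-1/2}$. By Lemma 5.5(ii), $\mathbf P(\delta(p,\hat p)>n^{-1/4})\to0$ uniformly. In $\mathcal G_n$, use a rule that is minimax up to $1/n$ for the information numbers $I_i(\hat p)$. Its maximal risk is at most $\mathbf E\mathcal R_n(\hat p)+1/n=\mathcal R_n(p)+o(1)$. Compose it with the kernel from $\mathcal E_n$ to $\mathcal G_n$. $\square$

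## 5. Proofs: exchange inequality and equivalence

Except in the proof of Theorem 2.4(ii), we assume $s>1/2$. Positive constants $c,C$ and terms $o(1)$ are uniform in the parameters. We write $O_2(x)$ for a matrix with Hilbert–Schmidt norm at most $Cx$, and $H(p,q)$ for the $L^2$-distance between $\sqrt p$ and $\sqrt q$.

**Lemma 5.1.** *Let $p\in\mathcal P_0$.*

(i) *We have $|\psi_p(x)|\le C(1+|x|)$, $p(x)\le Ce^{-c|x|}$ and $v_p,I_i(p)\in[c,C]$. For smooth $\Psi$ on $\mathbf R^n$ with polynomially bounded gradient, $\operatorname{var}\Psi(\varepsilon)\le C\,\mathbf E|\nabla\Psi(\varepsilon)|^2$.*

(ii) *For a square matrix $M$, the variable $\psi_p(\varepsilon)^\top M\varepsilon$ has mean $\operatorname{tr}M$ and variance at most $C\|M\|_2^2$.*

(iii) *Let $B,\tilde B$ be matrices with finitely many square summable rows, and let $B^+$ be a right inverse of $B$. Then the laws of $B\varepsilon$ and $\tilde B\varepsilon$ differ by at most $C\|B^+\|\,\|B-\tilde B\|_2$ in total variation.*

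**Proof.** (i) By (5), $\psi_p$ is Lipschitz and has a zero in $[-K_0,K_0]$. So $p$ lies between two positive constants on this interval and decays exponentially outside it. Also $\int_x^\infty p\le Cp(x)$ for $x\ge0$. If $n=1$ and $\Psi(0)=0$, integration by parts gives $\int_0^\infty\Psi^2p\le C\int_0^\infty|\Psi\Psi'|p$, and likewise on the negative axis. The Cauchy–Schwarz inequality yields the variance bound, which tensorizes to any $n$.

Integration by parts also gives $\mathbf E\psi_p=0$, $\mathbf E\varepsilon\psi_p=1$ and

$$v_p\mathbf E\psi_p'=J(p),\qquad \mathbf E\varepsilon^2\psi_p'=J_0(p)-1,\qquad \operatorname{cov}(\varepsilon\psi_p,\varepsilon^2)=2v_p.\tag{13}$$

The last identity implies $J_0(p)\ge c$.

(ii) By independence, the variance is $J_0\sum_tM_{tt}^2+\sum_{t\ne l}(JM_{tl}^2+M_{tl}M_{lt})$.

(iii) Suppose first that there are finitely many columns. Then $\tilde B=B(\mathrm{Id}+M)$ with $M=B^+(\tilde B-B)$, and we may assume $\|M\|_2\le1/2$. The family of laws of $(\mathrm{Id}+zM)\varepsilon$, $0\le z\le1$, has score $\psi_p(\varepsilon)^\top M_z\varepsilon-\operatorname{tr}M_z$, where $M_z=(\mathrm{Id}+zM)^{-1}M$. By (ii), its $L^1$-norm is at most $C\|M\|_2$, and we integrate over $z$. The general case follows by truncating the columns, since total variation is lower semicontinuous under weak convergence. $\square$

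We extend functions of $u$ evenly and with period 2. Let $\mathcal A(h)$ be the operator on $\ell^2(\mathbf Z)$ with entry $h_{[k]}(u_t)$ in position $(t,t-k)$, and let $P$ be the restriction to the coordinates $1,\dots,n$. A *block* $\Gamma$ is the set of indices with given values $j_1=\operatorname{lev}(m)$ and $j_2=\operatorname{lev}(k)$. For $h$ without constant term, put

$$[h]_b=\sum_\Gamma2^{b(j_1+j_2)}\|h_\Gamma\|_\infty .$$

Then $\|h\|_\sigma\le[h]_\sigma$, and $[h]_0$ dominates the $L^2$-norm.

**Lemma 5.2.** (i) *We have $\|gh\|_\sigma\le C\|g\|_\sigma\|h\|_\sigma$ and $\|\mathcal A(h)\|+\|L(h)\|\le C\|h\|_\sigma$. Moreover $\|L(h)\|\le C[h]_0$, and $[\theta]_r\le C$ on $\Theta$.*

(ii) $P\mathcal A(g)\mathcal A(h)=P\mathcal A(gh)+O_2(n^{1/2-\sigma}\|g\|_\sigma\|h\|_\sigma)$.

(iii) *The submatrix of $\mathcal A(h)$ with rows in an interval, and columns at distance more than $d\ge0$ from that interval, is $O_2((1+d)^{1/2-\sigma}\|h\|_\sigma)$.*

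(iv) $P\mathcal A(h)=L(h)P+O_2(\|h\|_\sigma)$ *and* $L(h)^\top=L(\bar h)+O_2(\|h\|_\sigma)$.

(v) *If $\|g\|_\sigma,\|h\|_\sigma\le\epsilon\le2$, then $P\mathcal A(e^g)=e^{L(g)}P+O_2(\epsilon)$ and $e^{L(h)}e^{L(g)}=e^{L(g+h)}+O_2(\epsilon^2)$.*

**Proof.** (i) The weight $w(m,k)=\{(1+|m|)(1+|k|)\}^{-2\sigma}$ on $\mathbf Z^2$ is summable and satisfies $w*w\le Cw$. The Cauchy–Schwarz inequality gives the product bound and $\sum_i|h_i|\le C\|h\|_\sigma$, and hence the first two operator bounds.

Next let $h=h_\Gamma$ with $j_1+j_2\le j^*$. Split the rows of $L(h)$ into consecutive groups of $2^{j_2}$, the last possibly shorter. Within a group, expand $h$ in a Taylor series in $u$ about one of its points $u_{t_0}$. The $l$th term is a diagonal matrix of norm at most $(2^{j_2}/n)^l/l!$, times rows of the circulant matrix with symbol $\partial_u^lh(u_{t_0},\cdot)$. By Bernstein's inequality this symbol is bounded by $(\pi2^{j_1})^l\|h\|_\infty$. So each group has norm at most $e^\pi\|h\|_\infty$. Each column meets at most four groups, whence $\|L(h)\|\le2e^\pi\|h\|_\infty$. Now sum over the blocks.

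In one variable, the Jackson and Lebesgue inequalities bound the $j$th dyadic Fourier block of a periodic function by $C(1+j)2^{-sj}$ times its $C^s$-norm. Apply this in $\lambda$ to $\theta(u,\cdot)$ and to $\{\theta(u,\cdot)-\theta(u',\cdot)\}/|u-u'|^s$, and then apply it in $u$. By (1) and (2),

$$\|\theta_\Gamma\|_\infty\le C(1+j_1)(1+j_2)2^{-s(j_1+j_2)},$$

so $[\theta]_r\le C$.

(ii) Let $w=\sum_mw_me^{\mathrm i\pi mu}$ and $|w|_\sigma^2=\sum_m(1+|m|)^{2\sigma}|w_m|^2$. The discrete Parseval identity, and the Cauchy–Schwarz inequality within each residue class modulo $2n$, give

$$\sum_{t=1}^{2n}|w(u_t)|^2\le Cn\sum_m(1+|m|/n)^{2\sigma}|w_m|^2.\tag{14}$$

For $k\ne0$ we have $(1+|m|/n)^{2\sigma}\min(1,|mk|/n)^2\le C(|mk|/n)^{2\sigma}$. Therefore

$$\sum_{t=1}^n|w(u_{t-k})-w(u_t)|^2\le Cn^{1-2\sigma}|k|^{2\sigma}|w|_\sigma^2.\tag{15}$$

The difference in (ii) is the sum over $l$ of the matrices with entry $g_{[k]}(u_t)\{h_{[l]}(u_{t-k})-h_{[l]}(u_t)\}$ in position $(t,t-k-l)$. By (15), its Hilbert–Schmidt norm is at most

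$$Cn^{1/2-\sigma}\sum_l|h_{[l]}|_\sigma\Big(\sum_k|k|^{2\sigma}\|g_{[k]}\|_\infty^2\Big)^{1/2}.$$

It remains to use $\|w\|_\infty\le C|w|_\sigma$ and $\sum_l|h_{[l]}|_\sigma\le C\|h\|_\sigma$.

(iii) The squared norm is at most $\sum_{|k|>d}|k|\,\|h_{[k]}\|_\infty^2\le C(1+d)^{1-2\sigma}\|h\|_\sigma^2$.

(iv) The matrices $P\mathcal A(h^*)$ and $L(h)P$ differ only through the entries that are wrapped around, and (iii) applies to these. At levels above $j^*$ we have $n(1+m/n)^{2\sigma}\le C\{(1+m)(1+k)\}^{2\sigma}$. So $P\mathcal A(h-h^*)=O_2(\|h\|_\sigma)$ by (14).

Transposition reverses the sign of the lag and shifts the $k$th cyclic diagonal by $k$ places. By (15), the shift contributes at most $Cn^{1-2\sigma}|k|^{2\sigma}|h^*_{[k]}|_\sigma^2+4|k|\,\|h^*_{[k]}\|_\infty^2$ to the squared norm. Sum over $k$.

(v) By (i), (ii) and (iv), the matrices

$$L(g)L(h)P,\quad L(g)P\mathcal A(h),\quad P\mathcal A(g)\mathcal A(h),\quad P\mathcal A(gh),\quad L(gh)P$$

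agree up to $O_2(\|g\|_\sigma\|h\|_\sigma)$, for all $g$ and $h$. By induction, $\|L(g)^l-L(g^l)\|_2\le l(C\|g\|_\sigma)^l$ for $l\ge2$. Hence $e^{L(g)}=L(e^g)+O_2(\epsilon^2)$, and likewise for $h$ and $g+h$. The first claim now follows from (iv) applied to $e^g-1$. The second follows from the product estimate applied to $e^h-1$ and $e^g-1$. $\square$

**Proof of Theorem 2.6.** The vector field in (11) is smooth, and it is divergence-free because $\operatorname{tr}F_i=0$. It conserves $|y|^2/2-\sum_t\log q(x_t)$, which has compact sublevel sets. So $\Phi_\tau$ is defined for all $\tau$ and is a volume-preserving bijection.

Put $g^\tau=g-(1-\cos\tau)g_\Lambda$, $G=L(g^\tau)$, $U=e^G$, $B=U-\mathrm{Id}$ and $\delta=\delta(p,q)$. Then $\|G\|+\|B\|\le C\omega$ and $\det U=1$. The target distribution has density

$$\rho_\tau(y,x)=(2\pi)^{-|\Lambda|/2}e^{-|\xi|^2/2}\prod_tp(\varepsilon_t),\qquad \xi=y-\mu\sin\tau,\quad \varepsilon=U^{-1}x .$$

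Let $\zeta_\tau$ be the total derivative of $\log\rho_\tau$ along the flow. Since volume is preserved,

$$\int|\rho_\tau\circ\Phi_\tau-\rho_0|\le\int_0^\tau\Big(\int|\zeta_{\tau'}|\,\rho_{\tau'}\Big)d\tau'.\tag{16}$$

The left side is twice the distance to be bounded. It thus suffices to bound $\mathbf E|\zeta_\tau|$ under $\rho_\tau$. Under this law, $\xi$ is standard normal and independent of the i.i.d. vector $\varepsilon$.

Along the flow, $\zeta_\tau=-\xi^\top\dot\xi-\psi_p(\varepsilon)^\top\dot\varepsilon$, with

$$\dot\xi_i=S_i(x)-\mu_i\cos\tau,\qquad\dot\varepsilon=-U^{-1}\Big(\sum_iy_iF_i\Big)U\varepsilon-U^{-1}\dot U\varepsilon .$$

We have $\sum_i\mu_iF_i=L(g_\Lambda)$ and $U^{-1}\dot U=-\sin\tau\int_0^1e^{-zG}L(g_\Lambda)e^{zG}dz$. It follows that

$$\zeta_\tau=-\sum_{i\in\Lambda}\xi_iD_i+\psi_p(\varepsilon)^\top M\varepsilon,\tag{17}$$

where

$$D_i=S_i(x)-\mu_i\cos\tau-\psi_p(\varepsilon)^\top U^{-1}F_iU\varepsilon,$$

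$$M=\sin\tau\int_0^1\big\{e^{-G}L(g_\Lambda)e^G-e^{-zG}L(g_\Lambda)e^{zG}\big\}\,dz .$$

The matrix $M$ has trace zero and $\|M\|_2\le C\omega\|L(g_\Lambda)\|_2\le C\sqrt n\,\omega^2$. The $D_i$ do not depend on $\xi$. By Lemma 5.1(ii),

$$\mathbf E|\zeta_\tau|\le\Big(\sum_i\operatorname{var}D_i+\sum_i(\mathbf ED_i)^2\Big)^{1/2}+C\sqrt n\,\omega^2.\tag{18}$$

*Variances.* Up to a constant, $D_i$ equals

$$\{S_i(U\varepsilon)-S_i(\varepsilon)\}+\chi(\varepsilon)^\top F_i\varepsilon+\psi_p(\varepsilon)^\top(F_i-U^{-1}F_iU)\varepsilon .$$

Recall that $\|F_i\|\le Cn^{-1/2}$ and $\|F_i\|_2\le C$. The third term has variance at most $C\omega^2$ by Lemma 5.1(ii). For the other two we use Lemma 5.1(i).

Let $\odot$ denote the coordinatewise product. The gradient of the second term is $\chi'(\varepsilon)\odot F_i\varepsilon+F_i^\top\chi(\varepsilon)$, whose expected squared norm is at most $C\delta^2$.

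The gradient of the first term is $B^\top\nabla S_i(x)+\nabla S_i(x)-\nabla S_i(\varepsilon)$, where $\nabla S_i(x)=\psi_q'(x)\odot F_ix+F_i^\top\psi_q(x)$. As $\psi_q'$ and $\psi_q''$ are bounded, its norm is at most

$$C\omega(1+n^{-1/2}|\varepsilon|)+C|B\varepsilon\odot F_i\varepsilon|.$$

For any vector $b$ we have $\mathbf E(b^\top\varepsilon)^4\le C|b|^4$. Hence $\mathbf E(B\varepsilon)_t^4\le C\omega^4$ and $\mathbf E(F_i\varepsilon)_t^4\le Cn^{-2}$, so that $\mathbf E|B\varepsilon\odot F_i\varepsilon|^2\le C\omega^2$. Altogether,

$$\operatorname{var}D_i\le C(\omega+\delta)^2 .$$

*Means.* Since $\operatorname{tr}(U^{-1}F_iU)=0$, we have $\mathbf ED_i=\langle F_i,\mathbf E\psi_q(x)x^\top\rangle-\mu_i\cos\tau$, with the Hilbert–Schmidt inner product. Write

$$\psi_q(x)=\psi_q(\varepsilon)+\psi_q'(\varepsilon)\odot B\varepsilon+\varrho,\qquad|\varrho_t|\le C(B\varepsilon)_t^2 .$$

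Bessel's inequality for the orthogonal variables $\varepsilon_l$, applied row by row, gives $\mathbf E\varrho\varepsilon^\top=O_2(\sqrt n\,\omega^2)$. Next, $\mathbf E\psi_q(\varepsilon)\varepsilon^\top=b_0\mathrm{Id}$ with $|b_0-1|\le C\delta$. By independence, $\mathbf E(\psi_q'(\varepsilon)\odot B\varepsilon)\varepsilon^\top$ is $B$ with its off-diagonal entries multiplied by $v_p\mathbf E\psi_q'$ and its diagonal entries by $\mathbf E\varepsilon^2\psi_q'$. By (13), these factors are within $C\delta$ of $J(p)$ and $J_0(p)-1$.

Let $\mathcal D$ be the operation that multiplies off-diagonal entries by $J(p)$ and diagonal entries by $J_0(p)-1$. We have $x^\top=\varepsilon^\top(\mathrm{Id}+B^\top)$ and $B=G+O_2(\sqrt n\,\omega^2)$, so

$$\mathbf E\psi_q(x)x^\top=b_0\mathrm{Id}+\mathcal DG+G^\top+O_2(\sqrt n\,\omega(\omega+\delta)).$$

Complex conjugation fixes the first two types in (6) and changes the sign of the third. Lemma 5.2(iv) therefore gives

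$$\mathcal DG+G^\top=\sum_iI_i(p)\,g_i^\tau L(e_i)+O_2(\|g\|_\sigma).$$

For $i\in\Lambda$, the inner product of $F_i$ with this sum is $\mu_i\cos\tau\;I_i(p)/I_i(q)$. Also $\langle F_i,\mathrm{Id}\rangle=0$ and $|\mu|\le C\sqrt n\,\omega$. Applying Bessel's inequality for the $F_i$ to the remainders, we obtain

$$\Big(\sum_i(\mathbf ED_i)^2\Big)^{1/2}\le C\{\sqrt n\,\omega(\omega+\delta)+\|g\|_\sigma\}.$$

Inserting both bounds into (18) and (16) proves (12). $\square$

The next lemma passes from the observed series to the laws $Q_{g,p}$. It uses the fact, exploited for Gaussian series by Golubev, Nussbaum and Zhou (2010), that the error of a circulant approximation becomes small after localization.

**Lemma 5.3 (Prewhitening).** *Let $\vartheta=\sum_i\vartheta_ie_i$ and $q\in\mathcal P_0$, and let $\epsilon>0$ be small and fixed. There are kernels, depending only on $\vartheta,q,\epsilon,n$, that carry the law of $X$ to $Q_{\theta-\vartheta,p}$ and back with error at most $C\epsilon^{\sigma-1/2}+o(1)$, whenever $\|\theta-\vartheta\|_\sigma+H(p,q)\le\epsilon$.*

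**Proof.** Here $\varepsilon=(\varepsilon_t)_{t\in\mathbf Z}$. By Lemma 5.2(ii), $P\mathcal A(e^\theta)\mathcal A(e^{-\theta})P^\top=\mathrm{Id}+o(1)$. So $P\mathcal A(e^\theta)$ has a right inverse of bounded norm. By (4), (1) and Lemma 5.1(iii), we may assume $X=P\mathcal A(e^\theta)\varepsilon$ at cost $o(1)$.

Put $g=\theta-\vartheta$, $U=e^{L(g)}$ and $d=\lceil1/\epsilon\rceil$. Each kernel will use $2d$ independent draws from $q$. We may treat them as draws from $p$, at cost $\sqrt{2d}\,H(p,q)\le C\sqrt\epsilon$.

*From $Q_{g,p}$ to $X$.* Let $P^\perp=\mathrm{Id}-P^\top P$. By Lemma 5.2(iii), $\|P\mathcal A(e^\vartheta)P^\perp\|_2\le C$, and we have $\|\mathcal A(e^g)-\mathrm{Id}\|\le C\epsilon$. With Lemma 5.2(ii) and (v), this gives

$$P\mathcal A(e^\theta)=P\mathcal A(e^\vartheta)(P^\top UP+P^\perp)+O_2(\epsilon+n^{1/2-\sigma}).$$

Deleting the columns outside $[1-d,n+d]$ changes the main term by $O_2(d^{1/2-\sigma})$. So extend the given vector by $d$ draws on each side and by zeros beyond, and apply $P\mathcal A(e^\vartheta)$. Lemma 5.1(iii) bounds the error.

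*From $X$ to $Q_{g,p}$.* Compute $P\mathcal A(e^{-\vartheta})P^\top X$ and replace its first and last $d$ coordinates by draws. By Lemma 5.2(ii), (iii) and (v), the retained rows of $P\mathcal A(e^{-\vartheta})P^\top P\mathcal A(e^\theta)$ agree with those of $UP$ up to $O_2(d^{1/2-\sigma}+n^{1/2-\sigma}+\epsilon)$.

Let $U_0$ be $U$ with its first and last $d$ rows and columns replaced by those of the identity. Then $\|U_0-\mathrm{Id}\|\le C\epsilon$ and $\|U-U_0\|_2\le C\sqrt d\,\epsilon\le C\sqrt\epsilon$. The boundary coordinates of $U_0P\varepsilon$ are i.i.d. with density $p$ and independent of the others. By Lemma 5.1(iii), both the output and $Q_{g,p}$ are within the stated distance of the law of $U_0P\varepsilon$. $\square$

Butucea, Meister and Rohde (2024) observed that randomizing a pilot estimator makes it nearly independent of the data. We implement their idea with the exponential weights of McSherry and Talwar (2007).

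**Lemma 5.4.** *Let $\mathcal S$ be a finite subset of a metric space with metric $d$, and let $T>0$. Define $\pi_w(z)\propto e^{-d(z,w)/T}$ for $z\in\mathcal S$. Then*

$$\sum_z\pi_w(z)\,d(z,w)\le d(w,\mathcal S)+T\log|\mathcal S| .$$

*If $\hat w$ is an estimator of $w$, then the joint law of the data and a draw from $\pi_{\hat w}$ is within $2\,\mathbf Ed(\hat w,w)/T$ of that of the data and an independent draw from $\pi_w$.*

**Proof.** The entropy of $\pi_w$ is at most $\log|\mathcal S|$ and at least $\{\sum_z\pi_w(z)d(z,w)-d(w,\mathcal S)\}/T$. The second claim follows from $\pi_{\hat w}\ge e^{-2d(\hat w,w)/T}\pi_w$. $\square$

**Lemma 5.5.** *The set $\mathcal P_0$ is compact for $H$. For every $\eta\in(0,1)$ there is a constant $C$ with the following properties.*

(i) *For $0<T\le1$, the set $\mathcal P_0$ has a $T$-net $\mathcal S$ with $\log|\mathcal S|\le CT^{-\eta}$.*

(ii) $\delta(p,q)\le CH(p,q)^{1-\eta}$ *for $p,q\in\mathcal P_0$.*

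(iii) *For $n^{-1/2}\le\omega\le1$ there is a finitely valued estimator $\hat p\in\mathcal P_0$, based on $R\sim Q_{g,p}$, such that $\mathbf EH(\hat p,p)\le C\omega^{1-\eta}$ whenever $\|L(g)\|\le\omega$.*

**Proof.** Compactness follows from the Arzelà–Ascoli theorem for the $\psi_p$ and dominated convergence.

(i) Each derivative of $\sqrt p$ is $\sqrt p$ times a polynomial in $\psi_p$ and its derivatives. So the functions $\sqrt p$ are bounded in Schwartz space, and their Hermite coefficients decay uniformly faster than any power. For each $k$, they lie within $T$ of a space of dimension at most $C_kT^{-1/k}$. The volumetric covering bound gives (i).

(ii) Put $\Psi=\sqrt p-\sqrt q$. Hölder's inequality for the Hermite coefficients gives, for all integers $k,l\ge0$,

$$\|x^k\Psi^{(l)}\|_{L^2}\le C_{k,l,\eta}H(p,q)^{1-\eta}.\tag{19}$$

The claim follows from (19) and the identities

$$\chi\sqrt p=2\Psi'+\psi_q\Psi,\qquad \chi'\sqrt p=(\chi\sqrt p)'+\tfrac12\psi_p\chi\sqrt p,$$

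$$J(p)=4\|x\sqrt p\|_{L^2}^2\|(\sqrt p)'\|_{L^2}^2,\qquad J_0(p)=\|\sqrt p+2x(\sqrt p)'\|_{L^2}^2 .$$

(iii) Let $\phi$ be smooth and supported on $[-1,1]$, with $\int\phi^2=1$. For $0<b\le1$ put $\phi_b=b^{-1/2}\phi(\cdot/b)$ and

$$V_p=(\phi_b^2*p)^{1/2},\qquad \hat V_R(x)=\Big(\frac1n\sum_t\phi_b(x-R_t)^2\Big)^{1/2}.$$

Let $\|\cdot\|_*$ be the norm of $L^2[-1/b,1/b]$, and write $R=e^{L(g)}\varepsilon$. The triangle inequality gives $\|V_p-V_q\|_*\le H(p,q)$ and $\|\hat V_R-\hat V_\varepsilon\|_*^2\le Cb^{-2}|R-\varepsilon|^2/n$. Pointwise,

$$\mathbf E(\hat V_\varepsilon-V_p)^2\le\operatorname{var}(\hat V_\varepsilon^2)/V_p^2\le C/(nb).$$

Hence $\mathbf E\|\hat V_R-V_p\|_*\le C\omega/b$. If $\hat p$ minimizes $\|\hat V_R-V_q\|_*$ over $q$ in a finite $\omega$-net, then $\mathbf E\|V_{\hat p}-V_p\|_*\le C\omega/b$.

It remains to undo the smoothing. We have

$$(V_p-V_q)(x)=\int\Psi(z)\,\frac{\phi_b(x-z)^2(\sqrt p+\sqrt q)(z)}{(V_p+V_q)(x)}\,dz .$$

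For $|x|\le1/b$ and $|z-x|\le b$, the ratios $p(z)/p(x)$ and $q(z)/q(x)$ lie in $[c,C]$. So the non-negative weight in the integral has mass at least $c$, and

$$|\Psi(x)|\le C|V_p-V_q|(x)+\int_{x-b}^{x+b}|\Psi'| .$$

By (19) and the exponential tails, $H=H(p,q)$ satisfies

$$H\le C\|V_p-V_q\|_*+C_kbH^{1-1/k}+C_kb^k$$

for every $k\ge2$. Young's inequality absorbs the middle term. Take $b=\omega^{1/(k+1)}$ with $k$ large. $\square$

From now on, put

$$\alpha=\frac{\sigma}{2r+1}\in\Big(\frac14,\frac12\Big),\qquad \kappa=\frac{r-\sigma}{3(2r+1)},$$

and fix $\gamma>0$ with $\alpha(1-\gamma)>1/4$. Then also $\sigma(1-\gamma)>1/2$.

**Lemma 5.6 (Exchange with unknown density).** *Let $n^{-1/2}\le\omega\le1$, and let $\Lambda$ and $\tau$ be as in Theorem 2.6. There are distributions $\pi_{p,\omega}$ on a finite subset of $\mathcal P_0$, with $\mathbf E\delta(p,q)\le C\omega^{1-\gamma}$ for $q\sim\pi_{p,\omega}$, such that the following holds. Kernels not depending on $(g,p)$ carry $Q_{g,p}$ to the law of*

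$$q\sim\pi_{p,\omega},\qquad (y,R)\mid q\ \sim\ N(\mu\sin\tau,\mathrm{Id})\otimes Q_{g-(1-\cos\tau)g_\Lambda,\;p},$$

*and back. Whenever $\|L(g)\|,\|L(g_\Lambda)\|\le\omega$, their error is at most*

$$C\big\{\omega^{\gamma/4}+\tau(|\Lambda|^{1/2}+n^{1/2}\omega)\,\omega^{1-\gamma}+\|g\|_\sigma\big\}.\tag{20}$$

**Proof.** Use Lemma 5.5 with $\eta=\gamma/4$. Apply Lemma 5.4 with the metric $H$, with $T=\omega^{1-2\eta}$ and with a $T$-net. An independent $q$ can then be adjoined at cost $C\omega^\eta$, and $\mathbf EH(p,q)\le CT^{1-\eta}$. So $\mathbf E\delta(p,q)\le CT^{(1-\eta)^2}\le C\omega^{1-\gamma}$.

Now adjoin a standard normal vector, apply $\Phi_\tau$ and average (12) over $q$. For the way back, apply $\Phi_\tau^{-1}$ and discard the adjoined variables. $\square$

**Lemma 5.7.** *Let $\nu\ge2$ and $j_\nu=\lfloor(\log_2\nu)/(2r+1)\rfloor$. Let $\vartheta=\sum_iZ_ie_i$, summed over the levels up to $j_\nu$, where the $Z_i$ are independent normal variables with means $\theta_i$ and variances at most $C/\nu$. Then $\mathbf E[\theta-\vartheta]_\sigma\le C\nu^{-2\kappa}$, and with probability at least $1-C\nu^{-\kappa}$,*

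$$[\theta-\vartheta]_0\le\nu^{-\alpha},\qquad[\theta-\vartheta]_\sigma\le\nu^{-\kappa}.\tag{21}$$

**Proof.** By Bernstein's inequality, the supremum of a block of level $j$ is at most twice its maximum over a grid of $C2^j$ points. So the noise in such a block has expected supremum at most $C\{(1+j)2^j/\nu\}^{1/2}$. Together with $[\theta]_r\le C$, this gives

$$\mathbf E[\theta-\vartheta]_b\le C(\log\nu)^{3/2}\nu^{-(r-b)/(2r+1)}\qquad(b=0,\sigma).$$

The powers of $\nu$ are $-\alpha-3\kappa$ and $-3\kappa$. Apply Markov's inequality. $\square$

By Lemmas 5.2(i) and 5.5, $\Theta\times\mathcal P_0$ is compact for the metric $d=[\theta-\theta']_\sigma+H(p,p')$. The following result is proved in the Appendix.

**Proposition 5.8.** *There is an estimator of $(\theta,p)$, based on $X$, whose expected error in the metric $d$ tends to zero uniformly on $\Theta\times\mathcal P_0$.*

**Proof of Theorem 2.4.** (i) We pass through a chain of experiments. In each intermediate one, we observe auxiliary variables and a vector $R$ with conditional law $Q_{g,p}$, where $g$ depends on $\theta$ and the auxiliary variables. Kernels are applied conditionally on these variables. If the conditional error in both directions is at most $\epsilon$ outside an event of probability $\epsilon'$, the link costs at most $\epsilon+\epsilon'$ in Le Cam distance.

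Fix a large $\nu$. We show that the total cost is at most $C\nu^{-c}+o(1)$ as $n\to\infty$, with $c$ and $C$ independent of $\nu$.

*Step 1: a first pilot.* Take a finite $\nu^{-2}$-net $\mathcal S$ for $\Theta\times\mathcal P_0$ whose first components are finite combinations of the $e_i$. Put $T=\nu^{-2}/\log(1+|\mathcal S|)$. By Proposition 5.8 and Lemma 5.4, we can adjoin an independent pair $(\vartheta_0,q_0)\sim\pi_{(\theta,p)}$ at cost $o(1)$. With probability at least $1-2/\nu$, it is within $1/\nu$ of $(\theta,p)$. Lemma 5.3, with $\epsilon=1/\nu$, now replaces $X$ by $R\sim Q_{\theta-\vartheta_0,p}$ at cost $C\nu^{-c}+o(1)$.

*Step 2: the low levels.* Let $\Lambda$ consist of the indices of level at most $j_n$. For large $n$ we have $j_n\le j^*$, $|\Lambda|\le\sqrt n$ and $\vartheta_0=(\vartheta_0)_\Lambda$. Put

$$n_\ell=\frac{2^{\ell-1}n}{2^{\ell^*}-1}\qquad(0\le\ell\le\ell^*),$$

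with $\ell^*$ chosen so that $\nu/3\le n_0\le\nu$. Then $n_1+\dots+n_{\ell^*}=n$. Define

$$c_\ell=\Big(1-\frac{n_1+\dots+n_\ell}{n}\Big)^{1/2},\qquad\cos\tau_\ell=\frac{c_\ell}{c_{\ell-1}} .$$

Thus $c_0=1$, $c_{\ell^*}=0$ and $c_{\ell-1}\sin\tau_\ell=\sqrt{n_\ell/n}$. Since $c_{\ell-1}^2\ge1/2$, we have $\tau_\ell\le C\sqrt{n_\ell/n}$.

After stage $\ell$ we shall have a pilot $\vartheta_\ell$ with coordinates in $\Lambda$, and a vector $R\sim Q_{g,p}$ with

$$g=c_\ell(\theta_\Lambda-\vartheta_\ell)+\theta-\theta_\Lambda.\tag{22}$$

The pilot will satisfy (21), with $n_\ell$ in place of $\nu$, on an event $\Omega_\ell$ of probability at least $1-Cn_\ell^{-\kappa}$. Step 1 provides this for $\ell=0$.

At stage $\ell\ge1$, apply Lemma 5.6 with $\tau=\tau_\ell$ and $\omega=Cn_{\ell-1}^{-\alpha}$. Its condition holds on $\Omega_{\ell-1}$ by Lemma 5.2(i), because each block of $g$ is the corresponding block of $\theta-\vartheta_{\ell-1}$ times a number in $[0,1]$. We obtain a density $q_\ell$ and conditionally independent variables

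$$y_{\ell,i}\sim N\big(\sqrt{n_\ell I_i(q_\ell)}\,(\theta-\vartheta_{\ell-1})_i,\ 1\big),\qquad i\in\Lambda.\tag{23}$$

As $\tau_\ell(|\Lambda|^{1/2}+n^{1/2}\omega)\le Cn_\ell^{1/4}$, the error (20) is at most

$$C\big(n_\ell^{-\alpha\gamma/4}+n_\ell^{1/4-\alpha(1-\gamma)}+n_\ell^{-\kappa}\big)\le Cn_\ell^{-c}.\tag{24}$$

The variables $(\vartheta_{\ell-1})_i+y_{\ell,i}/\sqrt{n_\ell I_i(q_\ell)}$ are conditionally normal with means $\theta_i$ and variances at most $C/n_\ell$. Lemma 5.7 turns them into the next pilot $\vartheta_\ell$.

Finally, multiply $R$ by the observable invertible matrix $\exp L(c_\ell(\vartheta_{\ell-1}-\vartheta_\ell))$. By Lemmas 5.2(v) and 5.1(iii), this produces (22) with error at most $Cn_\ell^{-2\kappa}$ on $\Omega_{\ell-1}\cap\Omega_\ell$.

The $n_\ell$ grow geometrically, so all stages together cost at most $C\nu^{-c}$. At the end, $R\sim Q_{\theta-\theta_\Lambda,p}$.

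*Step 3: the high levels.* Treat $j=j_n+1,\dots,j^*$ in turn. Before step $j$, the function $g$ is the part of $\theta$ of level at least $j$. So $[g]_0\le C2^{-rj}$ and $\|g\|_\sigma\le C2^{-(r-\sigma)j}$. For large $n$, Lemma 5.6 applies to the indices of level $j$, with $\tau=\pi/2$ and $\omega=2^{-\sigma j}\in[n^{-1/2},n^{-\alpha}]$. It removes this level from $g$ and yields a density $q^{(j)}$ and variables

$$y_i\sim N\big(\sqrt{nI_i(q^{(j)})}\,\theta_i,\ 1\big).\tag{25}$$

The total cost is at most

$$C\sum_{j>j_n}\big\{2^{-\sigma\gamma j/4}+(\sqrt j\,2^{j/2}+n^{1/4})\,2^{-\sigma(1-\gamma)j}+2^{-(r-\sigma)j}\big\},\tag{26}$$

which tends to zero by the choice of $\gamma$. At the end $L(g)=0$. Thus $R$ is an i.i.d. sample from $p$, independent of all the auxiliary variables.

*Step 4: a common noise level.* The present experiment can be generated in the following order. First draw $R$, $(\vartheta_0,q_0)$ and all $q_\ell$ and $q^{(j)}$ independently. Then draw the variables (23) and (25) successively.

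In these conditional laws, replace $q_\ell$ and $q^{(j)}$ by $\hat p=\hat p(R)$, keeping each $\vartheta_\ell$ the same function of the observations. The distance between two successively generated laws is at most the sum of the expected distances between their conditional laws, with expectations taken under the first law. By (7) and Lemma 5.6, stage $\ell$ contributes at most

$$\mathbf P(\Omega_{\ell-1}^c)+Cn_\ell^{1/2-\alpha}\big(n_\ell^{-\alpha(1-\gamma)}+n^{-1/4}\big),$$

and level $j$ contributes at most $C\sqrt n\,2^{-\sigma j}(2^{-\sigma(1-\gamma)j}+n^{-1/4})$. These are dominated by the terms in (24) and (26).

After the replacement, the variables $(\vartheta_{\ell-1})_i+y_{\ell,i}/\sqrt{n_\ell I_i(\hat p)}$ are conditionally independent, with laws $N(\theta_i,1/(n_\ell I_i(\hat p)))$. They determine the $y_{\ell,i}$ recursively, so passing to them loses nothing. Their averages with weights $n_\ell/n$ are conditionally sufficient and have the law (8). Rescaling (25) gives (8) for the remaining levels up to $j^*$.

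The coordinates of level above $j^*$ satisfy $n\sum\theta_i^2\le Cn2^{-2rj^*}\to0$. They can be supplied as pure noise at cost $o(1)$.

*Step 5: removing the pilots.* We have reached $\mathcal G_n$, augmented by the independent variables $(\vartheta_0,q_0)$, $q_\ell$ and $q^{(j)}$. It remains to simulate these from $\mathcal G_n$. The densities $q_\ell$ and $q^{(j)}$ can be drawn from the sample as in the proof of Lemma 5.6, now with $g=0$, at the same costs $C\omega^{\gamma/4}$ as before. By Lemmas 5.5(iii) and 5.7, $\mathcal G_n$ contains an estimator of $(\theta,p)$ whose expected error in $d$ tends to zero. So Lemma 5.4 supplies $(\vartheta_0,q_0)$ at cost $o(1)$.

We have shown that $\limsup_n\Delta(\mathcal E_n,\mathcal G_n)\le C\nu^{-c}$, and $\nu$ was arbitrary. The set $\mathcal P$ and the estimator $\hat p$ entered only through (7), which gives the uniformity.

(ii) We use aliasing, as Brown and Low (1996) did for regression. For small $c$, the function $\theta_n(u,\lambda)=cn^{-1/2}\sin(2\pi nu)$ belongs to $\Theta$. It vanishes at all points $t/n$, so $\theta_n$ and $0$ give the same law in $\mathcal E_n$. In $\mathcal G_n$ their laws stay apart in total variation, since $nJ_0(\hat p)\int_0^1\theta_n^2\,du$ is bounded away from zero. $\square$

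## Appendix: Proof of Proposition 5.8

Let $\tilde X_t(u)=\sum_ka(u,k)\varepsilon_{t-k}$. For $m\ge0$ and a finitely supported rational sequence $z$, define

$$\hat T_{m,z}=\frac1n\sum_{t=1}^n\varphi_m(u_t)\exp\Big(\mathrm i\sum_lz_lX_{t+l,n}\Big),$$

$$T_{m,z}(\theta,p)=\int_0^1\varphi_m(u)\,\mathbf E\exp\Big(\mathrm i\sum_lz_l\tilde X_l(u)\Big)du,$$

with $X_{t,n}=0$ outside $1\le t\le n$.

Replace $X_{t+l,n}$ in the $t$th summand by $\sum_{|k|\le k_0}a(u_t,k)\varepsilon_{t+l-k}$. By (1), (4) and $\|e^\theta\|_\sigma\le C$, this changes $\hat T_{m,z}$ by at most $C_{m,z}k_0^{-\sigma}+o(1)$ in $L^1$. The new summands are bounded and finitely dependent, and their means form a Riemann sum of an equicontinuous family of functions. Hence $\hat T_{m,z}\to T_{m,z}(\theta,p)$ in probability, uniformly in $(\theta,p)$. The same truncation shows that $T_{m,z}$ is continuous on $\Theta\times\mathcal P_0$.

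We show that these functionals separate points. This is a form of the uniqueness theorem for non-Gaussian linear processes (Cheng (1992)), and we include the short argument. Suppose they agree at $(\theta,p)$ and $(\theta',p')$. By continuity in $u$ and $z$, the two processes $\tilde X(u)$ have the same law for every $u$. So filtering i.i.d. noise of density $p$ by $e^{(\theta-\theta')(u,\cdot)}$ produces i.i.d. noise of density $p'$.

Comparing spectra, we see that $(v_p/v_{p'})^{1/2}e^{(\theta-\theta')(u,\cdot)}$ has modulus one. Its coefficients $b_k$ satisfy $\sum_kb_k^2=1$, and its inverse has coefficients $b_{-k}$. For the standardized innovations $\bar\varepsilon$ and $\bar\varepsilon'$, this gives

$$\bar\varepsilon_0'\overset{\mathcal D}=\sum_kb_k\bar\varepsilon_k,\qquad\bar\varepsilon_0\overset{\mathcal D}=\sum_kb_k\bar\varepsilon_k' .$$

By iteration, $\bar\varepsilon_0$ is distributed as a sum of independent copies of itself with weights $b_{k_1}\cdots b_{k_{2l}}$, for every $l$. If $\max_k|b_k|<1$, Lindeberg's theorem makes it normal, contrary to $J(p)>1$. Therefore

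$$e^{(\theta-\theta')(u,\lambda)}=\pm(v_{p'}/v_p)^{1/2}e^{-\mathrm i\lambda k}$$

for some $k$. Since $\theta-\theta'$ is continuous, periodic in $\lambda$ and real at $\lambda=0$, it equals the constant $\frac12\log(v_{p'}/v_p)$. By (3) this constant is zero. Thus $\theta=\theta'$, and then $p=p'$.

Enumerate the pairs $(m,z)$ by $l=1,2,\dots$. Choose a point in a fixed countable dense subset of $\Theta\times\mathcal P_0$ that minimizes $\sum_l2^{-l}|\hat T_l-T_l(\cdot)|$ up to $1/n$. The map $(T_l)_l$ is continuous and injective on a compact set, so its inverse is uniformly continuous. The estimator is therefore uniformly consistent. As the metric is bounded on $\Theta\times\mathcal P_0$, its expected error tends to zero. $\square$
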